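# On the binary representation of Catalan numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $k$, only finitely many Catalan numbers and only finitely many central binomial coefficients are sums of $k$ powers of $2$. We obtain similar results for the Franel numbers and, in base $3$, for the Motzkin numbers.

## 1. Introduction and results

Let $B_n=\binom{2n}{n}$ and $C_n=B_n/(n+1)$ denote the central binomial coefficients and the Catalan numbers. The study of their digits in [5, 7, 8] leaves open the following question.

*Can the number of nonzero digits of $B_n$, or of $C_n$, in a given base stay bounded along an infinite sequence of integers $n$?*

Presumably it cannot. Luca and Shparlinski [7] showed that this number tends to infinity along a set of integers of density one. Knopfmacher and Luca [5] obtained a lower bound of order $\log n/\log\log n$, again for almost all $n$, for a class of binomial sums which includes $B_n$. Luca and Young [8] studied the binary digits of the odd Catalan numbers. Lower bounds valid for all $n$ are known for the powers of an integer [11] and for $n!$ [6]. They rely on the fact that the former have a fixed set of prime divisors and that the latter is divisible by a large number of the form $b^m-1$. Neither argument is available for $B_n$.

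We answer the question in base $2$. By a *digit change* we mean a pair of consecutive digits which are different.

**Theorem 1.1.** *The number of digit changes in the binary representation of $B_n$ tends to infinity with $n$, and the same holds for $C_n$. In particular, for every $k$, only finitely many of these numbers are sums of $k$ powers of $2$.*

The changes already occur among the leading digits, and the result extends to a strip around the axis of Pascal's triangle. We say that a finite word has period $p$ if any two of its letters at distance $p$ are equal. We write $\log_b$ for the logarithm in base $b$.

**Theorem 1.2.** *Let $k$ be a positive integer and let $0<\varepsilon<1/4$. There exists $\delta>0$ such that the following holds for every sufficiently large $n$. If $|2j-n|\le n^{1/4-\varepsilon}$, then the word formed by the first $\lceil(1+\varepsilon)\log_2n\rceil$ binary digits of $\binom nj$ is not a concatenation of at most $k$ words, each having a period at most $\delta\log n$. The same is true of the word formed by the first $\lceil(3+\varepsilon)\log_2n\rceil$ binary digits of $C_n$.*

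The factor $1+\varepsilon$ cannot be replaced by $1$, as we show in Section 4.

Let $T_n$ be the coefficient of $X^n$ in $(1+X+X^2)^n$, let $M_n$ be the $n$-th Motzkin number, and let $f_n=\sum_j\binom nj^3$ be the $n$-th Franel number.

**Theorem 1.3.** *The numbers of digit changes in the ternary representations of $T_n$ and $M_n$, and in the binary representation of $f_n$, tend to infinity with $n$.*

All these sequences have asymptotic expansions involving $\pi$, and Theorems 1.1 to 1.3 follow from one general statement. The *height* of a rational number is the maximum of the absolute values of its numerator and denominator in lowest terms.

**Theorem 1.4.** *Let $b\ge2$ and $c,d,g,k\ge1$ be integers, and let $\varepsilon>0$. There exist positive numbers $\delta$ and $q_0$ with the following property. Let $u$ be a positive real number such that*
$$|c\,b^au^{-g}-\pi\sqrt d\,q|\le q^{-\varepsilon}\tag{1.1}$$
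*for some integers $a$ and $q\ge q_0$. Then*
$$|u-c_1b^{e_1}-\cdots-c_kb^{e_k}|>u\,q^{-1-\varepsilon}$$
*for all integers $e_1,\ldots,e_k$ and all rational numbers $c_1,\ldots,c_k$ of height at most $q^\delta$.*

OpenAI [10] recently proved that the irrationality exponent of $\pi$ is $2$. This is not sufficient for our purpose. If $B_n$ is very close to a power of $2$, then Stirling's formula gives only $|\pi-2^e/(4n+1)|\ll n^{-2}$ for some integer $e$, and every irrational number has approximations of this quality. The analogue for $\pi$ of Ridout's theorem, obtained in [12, 13], does restrict approximations whose numerator or denominator is a power of $2$. However, it does not cover the case where several nonzero digits are spread over the first $\log_2n$ places. For this we need an inequality with an arbitrary number of terms.

**Theorem 1.5.** *Let $b\ge2$ and $d,r\ge1$ be integers, and let $\varepsilon>0$. There exist positive numbers $\delta$ and $Q_0$ such that, for every $Q\ge Q_0$, we have*
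$$|\pi\sqrt d\,q-c_1b^{e_1}-\cdots-c_rb^{e_r}|>Q^{-\varepsilon}$$
*whenever $q$ is a nonzero integer, $e_1,\ldots,e_r$ are integers with $b^{e_j}\le Q$, and $c_1,\ldots,c_r$ are rational numbers of height at most $Q^\delta$.*

The proof of Theorem 1.5 rests on the interpolation theorem of [10]. We also take from [10] the form of the determinant, the truncation of the logarithm, and the principle of the analytic estimate. We interpolate at an $r$-dimensional box of points. This makes the determinant vanish to high order when any one of the $r$ terms is set equal to zero.

To deduce Theorem 1.4, we treat each group of neighbouring digits as a single coefficient of small height, a device used by Stewart [11] and Bugeaud [1]. We then expand around the dominant term, as Corvaja and Zannier do in [2, 3].

Section 2 is devoted to Theorem 1.5, from which the other results are derived in Section 3. We discuss their sharpness and their limits in Section 4.

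## 2. Proof of Theorem 1.5

Multi-indices have non-negative integer entries. Given positive weights $h_1,\ldots,h_m$, we put
$$\|\alpha\|=h_1\alpha_1+\cdots+h_m\alpha_m,\qquad|\alpha|=\alpha_1+\cdots+\alpha_m,\qquad\binom\alpha\beta=\prod_{i=1}^m\binom{\alpha_i}{\beta_i}.$$
We use Theorem 2.1 of [10], which reads as follows.

**Theorem 2.1.** *Let $m,K$ be positive integers. Let $w_0,v_0,\theta$ be positive rational numbers with*
$$\theta<1,\qquad K\theta^m<1,\qquad K\frac{w_0}{v_0}\theta^m<1.$$
*Let $h_1,\ldots,h_m$ be positive rational numbers, each sufficiently large in terms of these data and of the preceding $h_i$. Let $(z_{s1},\ldots,z_{sm})$, $1\le s\le K$, be any points of $\mathbf C^m$ such that $z_{1i},\ldots,z_{Ki}$ are pairwise distinct for each $i$.*

*Then the following holds for every sufficiently large and sufficiently divisible integer $H$. As $P$ runs through the span of the monomials $Y^lX^\alpha$ with $w_0l+\|\alpha\|\le H$, the coefficients of $t^ku^\beta$ with $v_0k+\|\beta\|/\theta<H$ in the $K$ series*
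$$P\bigl(1+t,\ z_{s1}+u_1+\log(1+t),\ \ldots,\ z_{sm}+u_m+\log(1+t)\bigr)$$
*take simultaneously any prescribed values.*

Note that the thresholds for the $h_i$ do not depend on the points.

Assume that Theorem 1.5 is false. Then there is a sequence of counterexamples along which $Q$ tends to infinity and the $c_j$ have height $Q^{o(1)}$. Set $h=\lceil\log Q\rceil$. Passing to a subsequence, we may assume that each $e_j(\log b)/h$ has a limit $\mu_j$ in $[-\infty,1]$.

We remove the terms with $\mu_j<0$, at the cost of decreasing $\varepsilon$. Terms with the same limit are merged into one, whose coefficient still has height $e^{o(h)}$. If $\mu_j=0$, we may take $e_j=0$. Passing again to a subsequence, we delete the terms which vanish. Finally, we multiply by a common denominator of the coefficients, and decrease $\varepsilon$ once more. At least one term remains, since $q$ is a nonzero integer.

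After a change of notation, we thus have an integer $r\ge1$, real numbers $0<\varepsilon\le1$ and $1\ge\mu_1>\cdots>\mu_r\ge0$, and a sequence of tuples of integers $(h,q,x_1,\ldots,x_r,e_1,\ldots,e_r)$ with the following properties. The integer $h$ tends to infinity, $qx_1\cdots x_r\ne0$, each $e_j$ is non-negative, $b^{e_j}$ divides $x_j$, and
$$\log|x_j|=\mu_jh+o(h),\qquad e_j\log b=\mu_jh+o(h),$$
$$|x_1+\cdots+x_r-\pi\sqrt d\,q|\le e^{-\varepsilon h}.\tag{2.1}$$

We now choose the parameters. As $\theta$ tends to $1$, the quotient $(\theta^{r/(r+1)}-\theta)/(1-\theta)$ tends to $1/(r+1)$. Hence there are a rational number $\theta$ in $(0,1)$ and a real number $A$ such that
$$\theta<A<\theta^{r/(r+1)},\qquad2(1-\theta)<(2r+2+\varepsilon)(A-\theta).\tag{2.2}$$
Fix $\sigma$ with $A/\theta<\sigma<\theta^{-1/(r+1)}$. In the rest of this section, the constants implied by $O$ depend at most on $d,r,\theta,A,\sigma$.

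Let $m$ be a large integer and put $S=\lceil\sigma^m\rceil$. By the choice of $\sigma$, we may assume that
$$S^{r+1}\theta^m<1,\qquad\frac{m(m+1)}S\Bigl(\frac A\theta\Bigr)^m<\frac1m.\tag{2.3}$$
The inequalities required in Theorem 2.1 then hold with
$$K=S^r,\qquad v_0=m,\qquad w_0=mS.$$

We select successively $m$ members of our sequence. We denote their entries by $h_i$, $q_i$, $\mathbf x_i=(x_{i1},\ldots,x_{ir})$ and $e_{ij}$, for $1\le i\le m$. We require that $h_i$ be at least $m^2$ and exceed the threshold of Theorem 2.1, that
$$|x_{ij}|\le e^{(\mu_j+1/m)h_i},\qquad b^{e_{ij}}\ge e^{(\mu_j-1/m)h_i},\tag{2.4}$$
and that the $S^r$ integers $\mathbf s\cdot\mathbf x_i$, where $\mathbf s\in\{0,\ldots,S-1\}^r$, be distinct. The last condition holds when $h_i$ is large, because the $\mu_j$ are distinct. From now on, $H$ is an integer as in Theorem 2.1, large in terms of all the preceding data.

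Set $\kappa=2\sqrt{-d}$. For $\mathbf s$ in $\mathbf Z^r$, an integer $k\ge0$ and a multi-index $\beta$, we define a row vector $\mathbf R(\mathbf s,k,\beta)$. Its entries are indexed by the pairs $(l,\alpha)$ with $l\ge 0$ and $mSl+\|\alpha\|\le H$. The entry of index $(l,\alpha)$ is the coefficient of $\tau^ku^\beta$ in
$$e^{l\tau}\prod_{i=1}^m(\kappa\,\mathbf s\cdot\mathbf x_i+q_i\tau+u_i)^{\alpha_i}.\tag{2.5}$$
Consider the matrix formed by the rows $\mathbf R(\mathbf s,k,\beta)$ with
$$\mathbf s\in\{0,\ldots,S-1\}^r,\qquad mk+\|\beta\|/\theta<H.\tag{2.6}$$
Let $L$ be the number of these rows. They are linearly independent. Indeed, apply Theorem 2.1 to the points $(\kappa\,\mathbf s\cdot\mathbf x_i/q_i)_{1\le i\le m}$. Rescaling $X_i$ and $u_i$ by $q_i$ multiplies rows and columns by nonzero numbers, and the substitution $\tau=\log(1+t)$ acts on the rows by an invertible triangular matrix.

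We keep $L$ columns giving a nonzero minor $\Delta_0$. Regarding the $x_{ij}$ and $q_i$ in (2.5) as variables, we view $\Delta_0$ as the value of a polynomial $\Delta(\mathbf x,\mathbf q)$.

Let $W$ be the sum of $\|\beta\|$ over the rows (2.6). Let $N$ be the number of multi-indices $\gamma$ with $\|\gamma\|\le AH$. Counting lattice points in simplices, we get, as $H$ tends to infinity,
$$L\sim\frac{S^r\theta^mH^{m+1}}{m\,(m+1)!\,h_1\cdots h_m},\qquad W\sim\frac m{m+2}\,\theta HL,\qquad N\sim\frac{A^mH^m}{m!\,h_1\cdots h_m}.$$
By (2.3), it follows that
$$W=\bigl(\theta+O(1/m)\bigr)HL,\qquad S^{r-1}HN\le L/m.\tag{2.7}$$

Give the variables $x_{ij}$ and $q_i$ the weight $h_i$. Each entry of our matrix is homogeneous of weight $\|\alpha\|-\|\beta\|$. Therefore $\Delta$ is homogeneous, and its weight $D$ satisfies
$$D\le HL-W=\bigl(1-\theta+O(1/m)\bigr)HL.\tag{2.8}$$
We also put
$$I=A(1-1/m)HL-W=\bigl(A-\theta+O(1/m)\bigr)HL,\tag{2.9}$$
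which is positive since $m$ is large.

**Lemma 2.2.** *For $1\le j\le r$, every monomial of $\Delta$ has weight at least $I$ in the variables $x_{1j},\ldots,x_{mj}$.*

*Proof.* Let $\mathbf s'$ be obtained from $\mathbf s$ by replacing $s_j$ with $0$. The binomial theorem gives
$$\mathbf R(\mathbf s,k,\beta)=\sum_{\gamma\ge\beta}\binom\gamma\beta\prod_{i=1}^m(\kappa s_jx_{ij})^{\gamma_i-\beta_i}\ \mathbf R(\mathbf s',k,\gamma),$$
and the vectors $\mathbf R(\mathbf s',k,\gamma)$ do not involve $x_{1j},\ldots,x_{mj}$. Expand $\Delta$ by multilinearity. In a nonzero term, the $L$ triples $(\mathbf s',k,\gamma)$ are distinct. There are $S^{r-1}$ choices for $\mathbf s'$ and at most $H$ choices for $k$. By (2.7), at most $L/m$ of the triples satisfy $\|\gamma\|\le AH$. The weight of this term in $x_{1j},\ldots,x_{mj}$ is thus
$$\sum\|\gamma\|-W\ge AH(L-L/m)-W=I.\qquad\square$$

**Lemma 2.3.** *We have*
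$$\log|\Delta_0|\ge(\mu_1+\cdots+\mu_r)I-O(HL/m).$$

*Proof.* Put $n_i=\lceil h_i/(\theta m)\rceil$, so that $n_i=O(h_i/m)$. Let $G_i(t)$ be the Taylor polynomial of degree $n_i$ of $\log(1+t)$. Consider the substitution
$$\tau\mapsto\log(1+t),\qquad u_i\mapsto u_i+q_i\bigl(G_i(t)-\log(1+t)\bigr).$$
Since $m(n_i+1)>h_i/\theta$, it sends $\tau^ku^\beta$ to $t^ku^\beta$ plus a combination of monomials $t^{k'}u^{\beta'}$ with
$$mk'+\|\beta'\|/\theta>mk+\|\beta\|/\theta.$$
It therefore acts on the rows (2.6) by a unipotent matrix. Consequently, the polynomial $\Delta$ is unchanged if we replace (2.5) with
$$(1+t)^l\prod_{i=1}^m\bigl(\kappa\,\mathbf s\cdot\mathbf x_i+q_iG_i(t)+u_i\bigr)^{\alpha_i}$$
and take the coefficients of $t^ku^\beta$. The denominators in the column $(l,\alpha)$ are then cleared by
$$\prod_{i=1}^m\operatorname{lcm}(1,\ldots,n_i)^{\alpha_i}=e^{O(H/m)}.$$
Hence there is a positive integer $E$, with $\log E=O(HL/m)$, such that $E\Delta$ has its coefficients in $\mathbf Z[\kappa]$.

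Take a monomial of $\Delta$, and let $\nu_{ij}$ be the exponent of $x_{ij}$ in it. Its value at our integers is divisible by $b^e$, where $e=\sum\nu_{ij}e_{ij}$. By (2.4) and Lemma 2.2,
$$e\log b\ge\sum_{j=1}^r\max\{0,\mu_j-1/m\}\sum_{i=1}^m\nu_{ij}h_i\ge I\sum_{j=1}^r(\mu_j-1/m).$$
The smallest of these powers of $b$ divides $E\Delta_0$ in $\mathbf Z[\kappa]$. Since every nonzero element of $\mathbf Z[\kappa]$ has modulus at least $1$, the lemma follows. $\square$

For the upper bound, we replace the variables $q_i$ by
$$\lambda_i=x_{i1}+\cdots+x_{ir}-\pi\sqrt d\,q_i,$$
and write $\Delta(\mathbf x,\mathbf q)=\Phi(\mathbf x,\boldsymbol\lambda)$. When $\lambda_i$ is given the weight $h_i$, the polynomial $\Phi$ is homogeneous of weight $D$. Lemma 2.2 remains true for $\Phi$, because substituting for the $q_i$ cannot lower the exponent of any $x_{ij}$ in a monomial.

**Lemma 2.4.** *For all complex numbers $x_{ij}$ and $\lambda_i$ with $|x_{ij}|\le1$ and $|\lambda_i|\le e^{-(2+\varepsilon)h_i}$, we have*
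$$\log|\Phi(\mathbf x,\boldsymbol\lambda)|\le-(2+\varepsilon)(A-\theta)HL+O(HL/m).$$

*Proof.* The corresponding values of the $q_i$ satisfy $|q_i|\le r$. Put $\omega=\kappa\pi\sqrt d=2\pi d\sqrt{-1}$, so that $e^\omega=1$. This time we write
$$\mathbf s=\mathbf s'+\nu(1,\ldots,1),\qquad\nu=\min_js_j.$$
There are at most $rS^{r-1}$ possibilities for $\mathbf s'$. We have
$$\kappa\,\mathbf s\cdot\mathbf x_i+q_i\tau=\kappa\,\mathbf s'\cdot\mathbf x_i+q_i(\tau+\nu\omega)+\nu\kappa\lambda_i,\qquad e^{l\tau}=e^{l(\tau+\nu\omega)}.$$
The entry $(l,\alpha)$ of $\mathbf R(\mathbf s',k',\gamma)$ is zero unless $\gamma\le\alpha$. In that case, it is the coefficient of $z^{k'}$ in the entire function
$$\binom\alpha\gamma e^{lz}\prod_{i=1}^m(\kappa\,\mathbf s'\cdot\mathbf x_i+q_iz)^{\alpha_i-\gamma_i}.\tag{2.10}$$
Taking $z=\tau+\nu\omega$, we obtain
$$\mathbf R(\mathbf s,k,\beta)=\sum_{\gamma\ge\beta}\ \sum_{k'\ge k}\binom\gamma\beta\prod_{i=1}^m(\nu\kappa\lambda_i)^{\gamma_i-\beta_i}\ \binom{k'}k(\nu\omega)^{k'-k}\ \mathbf R(\mathbf s',k',\gamma).\tag{2.11}$$
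At most $(H+1)^m$ multi-indices $\gamma$ contribute to this sum.

We apply Cauchy's inequality to (2.10) on the circle of radius $\varrho=e^2(1+S|\omega|)$. Observe that
$$\binom{k'}k|\nu\omega|^{k'-k}\le\varrho^{k'}e^{-2k'},\qquad l\varrho=O(H/m).$$
Furthermore, $|\alpha|\le H/m^2$ and $\log S=O(m)$, so that
$$\binom\alpha\gamma\binom\gamma\beta\,|\nu\kappa|^{|\gamma-\beta|}\,\bigl(rS|\kappa|+r\varrho\bigr)^{|\alpha-\gamma|}\le e^{O(H/m)}.$$
Consequently, each entry of the term of index $(\gamma,k')$ in (2.11) has modulus at most
$$\exp\bigl(O(H/m)-2k'-(2+\varepsilon)(\|\gamma\|-\|\beta\|)\bigr).$$

Expand the determinant by multilinearity. The resulting series converges absolutely, and in a nonzero term the $L$ triples $(\mathbf s',k',\gamma)$ are distinct. By (2.7), at most $3rL/m$ of them satisfy both $k'<3H$ and $\|\gamma\|\le AH$. All the others satisfy
$$k'+(2+\varepsilon)\|\gamma\|\ge(2+\varepsilon)AH.$$
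In each row, we use one factor $e^{-k'}$ for this inequality and the other one to sum over $k'$. This gives
$$|\Phi(\mathbf x,\boldsymbol\lambda)|\le L!\,\bigl(2(H+1)^m\bigr)^L\exp\Bigl(O(HL/m)-(2+\varepsilon)\bigl(AHL(1-3r/m)-W\bigr)\Bigr).$$
As $L$ grows polynomially with $H$, the first two factors are at most $e^{HL/m}$ when $H$ is large. We conclude by (2.7). $\square$

We return to the integers $x_{ij},q_i$ selected above and to the corresponding numbers $\lambda_i$. Consider the polynomial
$$\psi(z_1,\ldots,z_r)=\Phi\Bigl(\bigl(z_j^{h_i}e^{-(\mu_j+1/m)h_i}x_{ij}\bigr)_{i,j},\ \bigl(e^{-2h_i}\lambda_i\bigr)_i\Bigr).$$
By (2.1) and (2.4), the bound of Lemma 2.4 holds for $\psi$ on the closed unit polydisc. By Lemma 2.2, $\psi$ is divisible by $(z_1\cdots z_r)^{\lceil I\rceil}$. The maximum principle shows that the quotient satisfies the same bound.

The point given by $z_j=e^{\mu_j+1/m-2}$ lies in the unit polydisc. By homogeneity, the value of $\psi$ there is $e^{-2D}\Delta_0$. Hence
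$$\log|\Delta_0|\le2D+I\sum_{j=1}^r(\mu_j-2)-(2+\varepsilon)(A-\theta)HL+O(HL/m).$$
We compare this with Lemma 2.3. The terms involving the $\mu_j$ cancel, and (2.8) and (2.9) yield
$$(2r+2+\varepsilon)(A-\theta)\le2(1-\theta)+O(1/m).$$
For $m$ large enough, this contradicts (2.2). Theorem 1.5 is proved.

## 3. Proofs of Theorems 1.1 to 1.4

We begin with Theorem 1.4. If it is false, there is a sequence of counterexamples along which $q$ tends to infinity and the $c_j$ have height $q^{o(1)}$. Put $U=c_1b^{e_1}+\cdots+c_kb^{e_k}$. Then $U=u(1+O(q^{-1-\varepsilon}))$, so $U$ is nonzero, and (1.1) gives
$$c\,b^aU^{-g}=\pi\sqrt d\,q+O(q^{-\varepsilon}).\tag{3.1}$$

Passing to a subsequence, we assume that every quotient $(e_i-e_j)/\log q$ has a limit in $[-\infty,+\infty]$. We put two indices in the same class when this limit is $0$. The sum of the terms in one class is again a power of $b$ times a rational number of height $q^{o(1)}$. We replace each class by its sum and, along a further subsequence, delete the sums which vanish. After renumbering, we have
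$$U=c_1b^{e_1}(1+z),\qquad z=\sum_{j\ge2}\frac{c_j}{c_1}\,b^{e_j-e_1},$$
where each $(e_1-e_j)/\log q$, for $j\ge2$, has a positive, possibly infinite, limit. Thus $|z|\le q^{-\eta}$ for some fixed $\eta>0$ and all large $q$.

By (3.1), the number $y=c\,c_1^{-g}b^{a-ge_1}$ is asymptotic to $\pi\sqrt d\,q$. In particular, $b^{a-ge_1}\le q^2$ when $q$ is large. Fix an integer $J$ with $J\eta\ge1+\varepsilon$. Expanding $(1+z)^{-g}$, we deduce from (3.1) that
$$\pi\sqrt d\,q-y\sum_{i=0}^{J-1}\binom{-g}iz^i=O(q^{-\varepsilon}).$$
Once multiplied out, the expression subtracted on the left is a sum of a bounded number of terms $c'b^e$, where $c'$ has height $q^{o(1)}$ and $b^e\le q^2$. This contradicts Theorem 1.5, applied with $Q=q^2$ and with $\varepsilon/3$ in place of $\varepsilon$. Theorem 1.4 follows.

We now translate it into a statement about digits.

**Lemma 3.1.** *Let $\delta$ and $q_0$ be given by Theorem 1.4 with $2k$ in place of $k$. Let $u$ be a positive integer satisfying (1.1) with $q\ge q_0$. Let $\ell\ge1+(1+\varepsilon)\log_bq$ be an integer not exceeding the number of digits of $u$ in base $b$. Then the first $\ell$ digits of $u$ do not form a concatenation of at most $k$ words, each having a period at most $\delta\log_bq$.*

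*Proof.* Assume that they do. Let $U$ be obtained from $u$ by replacing all the other digits with $0$. Then
$$0\le u-U<b^{1-\ell}u\le u\,q^{-1-\varepsilon}.$$
A word of period $p$ occupying the positions $e-1,e-2,\ldots,e'$ contributes
$$\frac{P}{b^p-1}\,b^e-\frac{P'}{b^p-1}\,b^{e'}$$
to $U$, for some integers $P,P'$ between $0$ and $b^p-1$. To see this, extend the word periodically to the right and sum two geometric series. Thus $U$ is a sum of $2k$ terms $c_jb^{e_j}$, with $c_j$ of height at most $q^\delta$. This contradicts Theorem 1.4. $\square$

We turn to Theorem 1.2. Put $t=2j-n$. For $t^2\le n$, Stirling's formula gives
$$\log\binom nj=n\log2-\frac12\log\frac{\pi n}2-\frac{t^2}{2n}-\frac1{4n}+O\Bigl(\frac{1+t^2}{n^2}\Bigr).$$
If $|t|\le n^{1/4-\varepsilon}$, it follows that
$$2^{2n+2}\binom nj^{-2}=\pi(2n+2t^2+1)+O(n^{-4\varepsilon}).$$
We apply Lemma 3.1 with $b=g=2$, $c=d=1$, $q=2n+2t^2+1$, and $\varepsilon/4$ in place of $\varepsilon$. Since $q$ is asymptotic to $2n$, this proves the first assertion.

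Taking more terms in Stirling's series, we have
$$\log B_n=n\log4-\frac12\log(\pi n)-\frac1{8n}+\frac1{192n^3}+O(n^{-5}),$$
whence
$$\frac{16^n}{B_n^2}=\pi\Bigl(n+\frac14+\frac1{32n}-\frac1{128n^2}+O(n^{-3})\Bigr).\tag{3.2}$$
Multiplying by $128(n+1)^2$, we get
$$2^{4n+7}\,C_n^{-2}=\pi(128n^3+288n^2+196n+39)+O(1/n).$$
The second assertion follows from Lemma 3.1, with $q=128n^3+288n^2+196n+39$ and again with $\varepsilon/4$ in place of $\varepsilon$.

A word with fewer than $k$ digit changes is a concatenation of at most $k$ words of period $1$. Moreover, a sum of $k$ powers of $2$ has at most $2k$ digit changes. Hence Theorem 1.2 implies Theorem 1.1.

It remains to prove Theorem 1.3. Recall that
$$\sum_{n\ge0}T_nz^n=\frac1{\sqrt{(1-3z)(1+z)}},\qquad\sum_{n\ge0}M_nz^n=\frac{1-z-\sqrt{(1-3z)(1+z)}}{2z^2}.$$
The only singularity of these functions in $|z|<1$ is $z=1/3$. Near this point, each of them is the sum of a holomorphic function and a series
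$$\sqrt3\,\sum_{j\ge0}a_j(1-3z)^{j-1/2},\qquad a_j\in\mathbf Q.$$
We have $a_0\ne0$ for the first function, while $a_0=0$ and $a_1\ne0$ for the second. The coefficient of $z^n$ in $(1-3z)^{j-1/2}$ is $(3/4)^nB_n$ times a rational function of $n$, of degree $-j$ and with rational coefficients. By singularity analysis [4, Chapter VI] and (3.2), we obtain
$$9^nT_n^{-2}=\pi F_1(n)+O(1/n),\qquad9^nM_n^{-2}=\pi F_3(n)+O(1/n),$$
where $F_1$ and $F_3$ are polynomials in $\mathbf Q[X]$ of degrees $1$ and $3$, with positive leading coefficients. Let $c$ be a common denominator of their coefficients. Lemma 3.1 applies with $b=3$, $g=2$, $d=1$, $\varepsilon=1/4$, and $q=cF_1(n)$ or $q=cF_3(n)$.

Finally, by [9], $f_n$ is $2\cdot8^n/(\pi\sqrt3\,n)$ times an asymptotic series in $1/n$ with constant term $1$. Inserting this in Franel's recurrence
$$(n+1)^2f_{n+1}=(7n^2+7n+2)f_n+8n^2f_{n-1},$$
we find that the coefficient of $1/n$ is $-1/3$. Therefore
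$$6\cdot2^{3n}f_n^{-1}=\pi\sqrt3\,(3n+1)+O(1/n),$$
and Lemma 3.1 applies with $b=2$, $c=6$, $d=3$, $g=1$ and $\varepsilon=1/2$. This proves Theorem 1.3.

## 4. Further remarks

The number of digits in the first assertion of Theorem 1.2 is essentially optimal. The sequence $y_n=4^{-n}B_n$ decreases to $0$, and $y_n/y_{n+1}=1+1/(2n+1)$. Given a large integer $a$, let $n$ be the largest index with $y_n\ge2^{-a}$. Then
$$2^{2n-a}\le B_n<2^{2n-a}\Bigl(1+\frac1{2n+1}\Bigr).$$
Thus, for infinitely many $n$, the first $\lceil\log_2(2n)\rceil$ binary digits of $\binom{2n}n$ form the word $10\ldots0$. We do not know whether the factor $3+\varepsilon$ can be lowered for $C_n$.

The proof of Theorem 1.5 uses many hypothetical solutions of very different sizes. Our results are therefore ineffective, and they give no explicit rate of growth for the number of digit changes.

The base has to match the exponential growth of the sequence, since (1.1) requires the factor $16^n$ in (3.2) to be a power of $b$, up to a bounded rational factor of bounded height. Theorem 1.1 answers the question of Section 1 in every base which is a power of $2$, but we do not settle it in the other bases. It also matters that $\pi$ occurs only to the first power in (1.1). For this reason, the sums $\sum_j\binom nj^s$ with $s\ge4$ are not covered.
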